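\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\Chp}{\mathsf{Ch}_{\geq 0}}
\newcommand{\sMod}{s\mathbf{Mod}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\dgcatp}{\mathsf{dgcat}_{\geq 0}}
\newcommand{\sModCat}{s\mathbf{Mod}\text{-}\mathrm{Cat}}
\newcommand{\sSetCat}{s\mathbf{Set}\text{-}\mathrm{Cat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\inj}{\text{-}\mathrm{inj}}

\begin{document}

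\title[Dold--Kan for categories]{A short proof of the Dold--Kan equivalence for categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's Quillen equivalence between connective dg categories and simplicial $k$-linear categories, including the construction of both model structures. The main point is that a simplicial $k$-linear category $B$ and its Dold--Kan round trip $\Gamma NB$ are the two edges of one bisimplicial category, whose diagonal is weakly equivalent to both. No cofibrant object, push-out or left adjoint has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a commutative ring $k$. In a differential graded (dg) category the morphisms between two objects form a complex of $k$-modules. In a simplicial category they form a simplicial set. The first notion serves homological algebra and noncommutative geometry, and the second serves abstract homotopy theory. Each comes with a Quillen model structure, due respectively to Tabuada \cite{TabCR} and Bergner \cite{Bergner}.

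In \cite{Tab} Tabuada joined the two theories by a zig-zag of Quillen adjunctions. Its middle term is the main theorem of that paper, and extends a theorem of Schwede and Shipley \cite{SS} from algebras to categories. It says that \emph{connective dg categories and simplicial $k$-linear categories carry cofibrantly generated model structures, for which the normalization functor $N$ is the right adjoint of a Quillen equivalence.}

The proof in \cite{Tab} builds the left adjoint $L$ from coequalizers. It then appeals to \cite[6.4]{SS} to show that the unit $\ca\to NL\ca$ is a weak equivalence for cofibrant $\ca$. That result rests on an induction over cell attachments and on a filtration of push-outs. Muro's generalization \cite[1.4, 1.6]{Muro} follows the same route. The model structures are derived in \cite{Tab} from the one on all dg categories, and by Stanculescu \cite{Stan} from Bergner's. They are also instances of the general existence theorems of Berger--Moerdijk \cite{BM} and Muro \cite{Muro}. Our proof of the main theorem uses none of these results.

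First, we construct the two model structures together, see Theorem~\ref{model}. The lifting properties are checked in an acyclic mapping cone, and the required factorization is given by a category of triangular matrices.

Second, we prove the Quillen equivalence without examining $L$, see Theorem~\ref{main}. This is the principal simplification. The Alexander--Whitney map provides a functor $\Gamma$ with $N\Gamma\cong\Id$. The known obstacle is that the Dold--Kan isomorphism $B\cong\Gamma NB$ does not respect composition \cite[\S2.4]{SS}. It does respect it in degree zero, however, and the degree $q$ part of $B$ is the degree zero part of $B^{\Delta^q}$. Applying $\Gamma N$ to all the $B^{\Delta^q}$ at once produces natural weak equivalences $B\to RB\leftarrow\Gamma NB$.

Finally, we recover the whole zig-zag, and observe that it can be replaced by a single Quillen adjunction, see Section~\ref{global}.

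Several ingredients are borrowed. The generating sets are Tabuada's. The interval $\ck$ is Drinfeld's \cite{Drinfeld}, and its relation to mapping cones appears in \cite[1.7]{Thesis}. Our mapping path category is a variant of the path objects of \cite[4.1]{Thesis} and \cite{Stan}, and we use it as in Quillen's path object argument. The isomorphism $N\Gamma\cong\Id$ is from \cite{SS}. Comparing the edges of a bisimplicial object with its diagonal is a classical device, familiar from function complexes \cite[\S5.4]{Hovey}; we have not found it applied to $\Gamma N$ in the literature. For operadic versions of the Dold--Kan correspondence see Mandell \cite{Mandell}.

\section{Preliminaries}

Differentials lower the degree. We write $\Chp$ for the category of connective (non-negatively graded) complexes of $k$-modules, and $\sMod$ for that of simplicial $k$-modules with the levelwise tensor product. The categories of small categories enriched in them are $\dgcatp$ and $\sModCat$. An object $B$ of $\sModCat$ is the same thing as a simplicial object $[q]\mapsto B_q$ in $k$-linear categories whose set of objects is constant. An enriched functor has a property \emph{locally} if all its maps of morphism objects have it.

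We use the following classical facts.

\begin{itemize}
\item[(A)] Normalization $N:\sMod\to\Chp$ is an equivalence, with inverse $\Gamma$. One has $(NM)_0=M_0$ and $\HH_nNM=\pi_nM$. Call a map in $\Chp$ a \emph{fibration} if it is surjective in degrees $\geq1$. A map in $\sMod$ is a Kan fibration, resp.\ a weak equivalence, if and only if its normalization is a fibration, resp.\ a quasi-isomorphism \cite[III.2]{GJ}.

\item[(B)] Let $S^n$ be $k$ in degree $n$, and let $D^n$ be the complex $k\xrightarrow{1}k$ in degrees $n$ and $n-1$. The fibrations in $\Chp$ are the maps with the right lifting property for $0\to D^n$, $n\geq1$. The \emph{trivial fibrations}, that is, the fibrations which are quasi-isomorphisms, are the maps with the right lifting property for $0\to S^0$ and $S^{n-1}\to D^n$, $n\geq 1$ \cite[\S7]{DS}. Both classes are therefore stable under base change.

\item[(C)] For $M\in\sMod$ and a simplicial set $K$, let $M^K$ be the simplicial module with $(M^K)_p=\Hom_{s\mathbf{Set}}(\Delta^p\times K,M)$. The inclusion of constant maps $M\to M^{\Delta^q}$ is a weak equivalence, and $(\ev_0,\ev_1):M^{\Delta^1}\to M\times M$ is a Kan fibration \cite[I.5]{GJ}.

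\item[(D)] If a map $X\to Y$ of bisimplicial sets is a weak equivalence $X_{\bullet,q}\to Y_{\bullet,q}$ for every $q$, then it induces a weak equivalence of diagonals \cite[IV.1]{GJ}.

\item[(E)] The shuffle and Alexander--Whitney maps
$$NM\otimes NM'\xrightarrow{\ \nabla\ }N(M\otimes M')\xrightarrow{\ AW\ }NM\otimes NM'$$
are natural, (co)associative and (co)unital. Both are the identity in degree zero, and $AW\circ\nabla$ is the identity \cite[\S2.3]{SS}.
\end{itemize}

By (E), $\nabla$ makes $N$ lax monoidal and $AW$ makes $\Gamma$ lax monoidal. Applying them to morphism objects gives functors
$$N:\sModCat\longrightarrow\dgcatp,\qquad \Gamma:\dgcatp\longrightarrow\sModCat .$$
Explicitly, if $c$ denotes the given composition, then $NB$ has composition $N(c)\circ\nabla$, and the composition of $\Gamma\ca$ is the map whose normalization is $c\circ AW$.

\begin{lemma}\label{basic}
\begin{itemize}
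\item[(i)] There is an isomorphism $N\Gamma\ca\cong\ca$, natural in $\ca\in\dgcatp$.
\item[(ii)] For $B\in\sModCat$, the Dold--Kan isomorphisms $B(x,y)\cong\Gamma NB(x,y)$ give a natural isomorphism of $k$-linear categories $B_0\cong(\Gamma NB)_0$.
\item[(iii)] Both $N$ and $\Gamma$ have left adjoints. We write $L$ for that of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
The composition of $N\Gamma\ca$ is $c\circ AW\circ\nabla=c$, which gives (i). Part (ii) holds because $\nabla$ and $AW$ are the identity in degree zero.

The categories $\dgcatp$ and $\sModCat$ are locally presentable \cite[4.5]{KL}. Their limits and filtered colimits are formed on sets of objects and on morphism objects, so $N$ and $\Gamma$ preserve them. A functor between locally presentable categories which preserves limits and filtered colimits has a left adjoint \cite[1.66]{AR}.
\end{proof}

\section{Homotopy theory of DG and simplicial linear categories}

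A degree zero morphism of $\ca\in\dgcatp$ is a \emph{homotopy equivalence} if it is invertible in $\HH_0\ca$. For $B\in\sModCat$ we use the same term for a morphism of $B_0$ which is invertible in $\pi_0B=\HH_0NB$. In both settings, composing with a homotopy equivalence is a homotopy equivalence of morphism objects.

\begin{definition}\label{classes}
A functor $G:\ca\to\cb$ in $\dgcatp$ is a \emph{weak equivalence} if it is locally a quasi-isomorphism and $\HH_0G$ is essentially surjective. It is a \emph{fibration} if:
\begin{itemize}
\item[(F1)] it is locally a fibration, and
\item[(F2)] for each $x\in\ca$, every homotopy equivalence $Gx\to y$ in $\cb$ is the image of a homotopy equivalence with source $x$.
\end{itemize}
A functor $G$ in $\sModCat$ is a \emph{weak equivalence}, resp.\ a \emph{fibration}, if $NG$ is one. In either category, $W$ denotes the class of weak equivalences.
\end{definition}

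By (A), the two classes in $\sModCat$ are described by the same conditions, read with weak equivalences of simplicial sets, Kan fibrations and $\pi_0$.

Whether $G$ is a quasi-isomorphism on $\ca(x,y)$ depends only on the isomorphism classes of $x$ and $y$ in $\HH_0\ca$. It follows that $W$ has the two out of three property. It is also closed under retracts.

\begin{remark}\label{iso}
Given (F1), condition (F2) is equivalent to the lifting of isomorphisms along $\HH_0G$. Indeed, if $G\tilde f=f+dh$, lift $h$ to $\tilde h$ and replace $\tilde f$ by $\tilde f-d\tilde h$.
\end{remark}

\begin{definition}
Let $\underline{k}$ be the dg category with one object and endomorphism ring $k$. For $C\in\Chp$, let $\mathbf 2(C)$ have objects $1,2$, endomorphism rings $k$, morphism complex $C$ from $1$ to $2$, and zero from $2$ to $1$. Let $\ck$ be the dg category freely generated by $f:1\to2$ and $g:2\to1$ of degree $0$, $r_1:1\to1$ and $r_2:2\to2$ of degree $1$, and $r_{12}:1\to2$ of degree $2$, with
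$$dr_1=gf-1,\qquad dr_2=fg-1,\qquad dr_{12}=fr_1-r_2f .$$
Let $\underline k\to\ck$ select the object $1$, and put
\begin{align*}
I&=\{\emptyset\to\underline k,\ \ \mathbf 2(0)\to\mathbf 2(S^0),\ \ \mathbf 2(S^{n-1})\to\mathbf 2(D^n)\ (n\geq1)\},\\
J&=\{\underline k\to\ck,\ \ \mathbf 2(0)\to\mathbf 2(D^n)\ (n\geq1)\}.
\end{align*}
\end{definition}

For a set of maps $S$, we write $S\inj$ for the class of maps with the right lifting property for $S$. We need the recognition theorem in the following form.

\begin{theorem}[{\cite[2.1.19]{Hovey}}]\label{recognition}
In a locally presentable category, let $W$ be a class of maps which has the two out of three property and is closed under retracts. Let $I$ and $J$ be sets of maps such that $I\inj=W\cap J\inj$ and every relative $J$-cell complex lies in $W$. Then there is a model structure with weak equivalences $W$, generating cofibrations $I$ and generating trivial cofibrations $J$.
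\end{theorem}

The other hypotheses in \cite{Hovey} are automatic here: every object is small, and $I\inj\subseteq J\inj$ makes relative $J$-cell complexes $I$-cofibrations.

\begin{theorem}\label{model}
The classes of Definition~\ref{classes} are the weak equivalences and fibrations of cofibrantly generated model structures on $\dgcatp$ and on $\sModCat$. The generating sets are $(I,J)$ and $(LI,LJ)$ respectively, and every object is fibrant.
\end{theorem}

These are the model structures of \cite[Theorems 4.7 and 5.10]{Tab}. The first has the same weak equivalences and generating sets, and the second is defined there, as here, through $N$. The proof takes two lemmas.

\subsection{Lifting properties}

\begin{lemma}\label{lifting}
In $\dgcatp$, the class $J\inj$ is the class of fibrations, and $I\inj=W\cap J\inj$.
\end{lemma}

\begin{proof}
By (B), the right lifting property for the maps $\mathbf 2(0)\to\mathbf 2(D^n)$ is (F1). To treat $\underline k\to\ck$, let $f:x\to y$ be a homotopy equivalence in some $\ca\in\dgcatp$. For $z\in\ca$ define a complex $C_f(z)$, in degrees $\geq-1$, by
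$$C_f(z)_n=\ca(y,z)_n\oplus\ca(x,z)_{n+1},\qquad d(a,s)=(da,\ af-ds).$$
This is a shifted cone of the quasi-isomorphism $f^*:\ca(y,z)\to\ca(x,z)$, so it is acyclic. Extending $f$ to a dg functor $\ck\to\ca$ means choosing $w_1=(g,r_1)\in C_f(x)_0$ and $w_2=(r_2,-r_{12})\in C_f(y)_1$ with
\begin{equation}\label{cone}
dw_1=(0,1_x),\qquad dw_2=(fg-1_y,\ fr_1).
\end{equation}
The first right-hand side is a cycle, and so is the second once the first equation holds. Hence the equations can be solved in turn, and every homotopy equivalence extends to $\ck$. Since the generator $f$ is a homotopy equivalence in $\ck$, every functor in $J\inj$ satisfies (F2).

Conversely, let $G:\ca\to\cb$ be a fibration, let $x\in\ca$, and let $(f,w_1,w_2)$ be a dg functor $\ck\to\cb$ sending $1$ to $Gx$. By (F2), lift $f$ to a homotopy equivalence $\tilde f$ with source $x$. The maps $G:C_{\tilde f}(z)\to C_f(Gz)$ are maps of acyclic complexes, and they are surjective in degrees $\geq1$ by (F1).

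Suppose that $c$ is a cycle in $C_{\tilde f}(z)$ and that $Gc=dw$, with $w$ of degree $\geq0$. Choose $w'$ with $dw'=c$, write the cycle $w-Gw'$ as $dt$, and lift $t$ to $\tilde t$. Then $\tilde w=w'+d\tilde t$ satisfies $G\tilde w=w$ and $d\tilde w=c$. Applying this first to $w_1$ and then to $w_2$ lifts the solution of \eqref{cone}. Thus $G\in J\inj$.

By (B), $I\inj$ consists of the functors which are surjective on objects and locally trivial fibrations. Such a functor $G$ lies in $W$ and satisfies (F1). It also satisfies (F2): lift the target and then the morphism, and note that the lift is a homotopy equivalence because $\HH_0G$ is fully faithful. Conversely, a fibration in $W$ is locally a trivial fibration, and it is surjective on objects by essential surjectivity and (F2).
\end{proof}

\subsection{The mapping path category}

For $M\in\sMod$, let $\Lambda M$ be the kernel of $\ev_0:M^{\Delta^1}\to M$, and let $e:\Lambda M\to M$ be the restriction of $\ev_1$. By (C), $\ev_0$ is a split surjective weak equivalence, so $\pi_*\Lambda M=0$. The map $e$ is a Kan fibration, being a base change of $(\ev_0,\ev_1)$.

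Let $B\in\sModCat$. Regarding its morphisms as constant paths, we may compose them with paths on either side. This makes $\Lambda B(-,-)$ a $B$-bimodule and $e$ a map of bimodules.

\begin{lemma}\label{factor}
Every map in $\sModCat$ or in $\dgcatp$ factors as a weak equivalence followed by a fibration.
\end{lemma}

\begin{proof}
Let $F:A\to B$ be a map in $\sModCat$. Define a simplicial $k$-linear category $P$ as follows. Its objects are the triples $(a,b,f)$, where $f:Fa\to b$ is a homotopy equivalence in $B$. We view $f$ in every simplicial degree by degeneracy. The morphisms from $(a,b,f)$ to $(a',b',f')$ form the simplicial module of triples
$$(u,v,h)\in A(a,a')\oplus B(b,b')\oplus\Lambda B(Fa,b')\quad\text{with}\quad f'F(u)=vf+e(h).$$
They compose as the matrices $\left(\begin{smallmatrix}u&0\\h&v\end{smallmatrix}\right)$, with $A$ acting through $F$:
$$(u',v',h')(u,v,h)=(u'u,\ v'v,\ h'F(u)+v'h).$$
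This rule is bilinear and associative, with identities $(1,1,0)$. It preserves the defining equation, since
$$f''F(u'u)=v'f'F(u)+e(h')F(u)=v'vf+e\bigl(h'F(u)+v'h\bigr).$$
Let $\rho:P\to A$ and $p:P\to B$ be the first two projections. Define $s:A\to P$ by $s(a)=(a,Fa,1)$ and $s(u)=(u,Fu,0)$. Then $ps=F$ and $\rho s=\Id$.

\emph{The functor $s$ is a weak equivalence.} On morphism objects, $\rho$ is the base change along $u\mapsto f'F(u)$ of
$$B(b,b')\oplus\Lambda B(Fa,b')\longrightarrow B(Fa,b'),\qquad (v,h)\longmapsto vf+e(h).$$
This map is a weak equivalence because $f^*$ is one and $\pi_*\Lambda B(Fa,b')=0$. It is a fibration by (A), because its restriction $e$ is one. So $\rho$ is locally a trivial fibration. It is also surjective on objects. Hence $\rho\in W$, and therefore $s\in W$.

\emph{The functor $p$ is a fibration.} The map $(u,v,h)\mapsto(u,v)$ is a base change of $e$, and $(u,v)\mapsto v$ is a split surjection. This gives (F1). Given an object $(a,b,f)$ and a homotopy equivalence $v:b\to b'$, the morphism
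$$(1,v,0):(a,b,f)\longrightarrow(a,b',vf)$$
lifts $v$. It is a homotopy equivalence, because $\rho$ sends it to an identity and $\pi_0\rho$ is fully faithful. This gives (F2).

For a map $F$ in $\dgcatp$, factor $\Gamma F$ in this way, apply $N$, and use Lemma~\ref{basic}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{model}}

By adjunction, Lemma~\ref{lifting} also holds in $\sModCat$, with $(LI,LJ)$ in place of $(I,J)$. In either category, let $i$ be a relative cell complex of the proposed generating trivial cofibrations, and factor it as $i=ps$ by Lemma~\ref{factor}. Then $i$ has the left lifting property for the fibration $p$, so it is a retract of $s$ and lies in $W$. Theorem~\ref{recognition} now applies. Any functor to the terminal category satisfies (F1) and (F2), so every object is fibrant.\qed

\section{The extended Dold--Kan equivalence}

\subsection{A bisimplicial category}

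For $B\in\sModCat$ and a simplicial set $K$, let $B^K$ be the simplicial $k$-linear category with the objects of $B$, morphism objects $B(x,y)^K$, and pointwise composition. It is contravariant in $K$, and
$$B^{\Delta^0}=B,\qquad (B^{\Delta^q})_0=B_q .$$

\begin{proposition}\label{zigzag}
There is an endofunctor $R$ of $\sModCat$ with natural weak equivalences
$$B\xrightarrow{\ \sim\ }RB\xleftarrow{\ \sim\ }\Gamma NB$$
which are the identity on objects.
\end{proposition}

\begin{proof}
Put
$$X_{p,q}=\bigl(\Gamma N(B^{\Delta^q})\bigr)_p .$$
This is a bisimplicial object in $k$-linear categories. It has the same objects as $B$ in every bidegree, and it is natural in $B$. One edge is $X_{\bullet,0}=\Gamma NB$. By Lemma~\ref{basic}(ii), the other is $X_{0,\bullet}\cong(B^{\Delta^\bullet})_0=B$, as a simplicial $k$-linear category.

Let $RB$ be the diagonal, $(RB)_n=X_{n,n}$. The unique map $[n]\to[0]$, used in one variable or the other, gives $k$-linear functors
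$$X_{0,n}\longrightarrow X_{n,n}\longleftarrow X_{n,0}.$$
They commute with the simplicial operators, so they define natural maps $B\to RB\leftarrow\Gamma NB$ in $\sModCat$.

These maps are the identity on objects. It remains to show that they are locally weak equivalences, and for this we may forget composition. Fix $x,y$ and put $M=B(x,y)$. Since $\Gamma N\cong\Id$ on simplicial modules, there is an isomorphism of bisimplicial modules
$$X_{p,q}(x,y)\cong(M^{\Delta^q})_p=\Hom_{s\mathbf{Set}}(\Delta^p\times\Delta^q,M).$$
For each $q$, the map $X_{\bullet,0}(x,y)\to X_{\bullet,q}(x,y)$ is thus the weak equivalence $M\to M^{\Delta^q}$ of (C). Apply (D), regarding the source as constant in $q$. We find that $\Gamma NB(x,y)\to RB(x,y)$ is a weak equivalence. The displayed bisimplicial module is symmetric in $p$ and $q$, so the same argument applies to $B(x,y)\to RB(x,y)$.
\end{proof}

\subsection{Quillen equivalence}

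\begin{theorem}\label{main}
The adjunction
$$L:\dgcatp\rightleftarrows\sModCat:N$$
is a Quillen equivalence. The functor $\Gamma$ is also the right adjoint of a Quillen equivalence, and $N$ and $\Gamma$ induce mutually inverse equivalences of homotopy categories.
\end{theorem}

\begin{proof}
The functor $N$ preserves fibrations and weak equivalences by definition. So does $\Gamma$, because $N\Gamma\cong\Id$. By Lemma~\ref{basic}(iii) both are right Quillen functors. Since they preserve all weak equivalences, their right derived functors are the functors they induce on homotopy categories. These are mutually inverse by Lemma~\ref{basic}(i) and Proposition~\ref{zigzag}. A Quillen adjunction whose derived adjunction is an equivalence is a Quillen equivalence \cite[1.3.13]{Hovey}.
\end{proof}

\begin{remark}
It follows that the unit $\ca\to NL\ca$ is a weak equivalence for every cofibrant $\ca$. This statement is the key step of the earlier proofs; here it is a consequence of the theorem.
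\end{remark}

\section{The global picture}\label{global}

We now attach the two outer terms of the zig-zag. Their model structures enter only in this section, where they are part of the statement.

Let $\sSetCat$ be the category of small simplicial categories, with the model structure of \cite[1.1]{Bergner}. Its weak equivalences are the local weak equivalences which are essentially surjective on $\pi_0$. Its fibrations are the local Kan fibrations satisfying (F2). The forgetful functor $U:\sModCat\to\sSetCat$ has a left adjoint $k(-)$, which linearizes the simplicial sets of morphisms.

Let $\dgcat$ be the category of all small dg categories, with the model structure of \cite{TabCR}; see also \cite[\S2]{Toen}. Its weak equivalences are the local quasi-isomorphisms which are essentially surjective on $\HH_0$. Its fibrations are the locally surjective dg functors $G$ for which isomorphisms lift along $\HH_0G$. The inclusion $i:\dgcatp\to\dgcat$ has a right adjoint $\tau_{\geq0}$. On each morphism complex, it keeps the components of positive degree and the cycles of degree zero.

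\begin{proposition}\label{outer}
The following are Quillen adjunctions, and the middle one is a Quillen equivalence. In each pair the left adjoint is the upper arrow.
$$\xymatrix@C=3pc{
\sSetCat \ar@<.7ex>[r]^-{k(-)} &
\sModCat \ar@<.7ex>[l]^-{U} \ar@<-.7ex>[r]_-{N} &
\dgcatp \ar@<-.7ex>[l]_-{L} \ar@<.7ex>[r]^-{i} &
\dgcat \ar@<.7ex>[l]^-{\tau_{\geq0}}
}$$
\end{proposition}

\begin{proof}
By (A), $U$ preserves weak equivalences and fibrations. The functor $\tau_{\geq0}$ changes neither the components of positive degree, nor the homology in degrees $\geq0$, nor the category $\HH_0$. It therefore preserves weak equivalences and, by Remark~\ref{iso}, fibrations. The middle adjunction is Theorem~\ref{main}.
\end{proof}

\begin{corollary}
The composite $U\Gamma\tau_{\geq0}:\dgcat\to\sSetCat$ is a right Quillen functor which preserves all weak equivalences. On homotopy categories it is isomorphic to the functor $\mathbb RU\circ\mathbb LL\circ\mathbb R\tau_{\geq0}$ defined by the zig-zag.
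\end{corollary}

\begin{proof}
Each of the three factors is a right Quillen functor which preserves weak equivalences. On homotopy categories, $\Gamma$ and $\mathbb LL$ are both inverse to $N$.
\end{proof}

In particular this functor preserves homotopy limits, which is the property used in \cite{Tab} for the application to Simpson's homotopy fibers.

\end{document}
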